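\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\addvspace{\medskipamount}\par\noindent{\it Proof}.}
{\unskip\nobreak\hfill$\Box$\par\addvspace{\medskipamount}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SL}{\mathbf{SL}(2,\mathbb{R})}
\newcommand{\tSL}{\widetilde{\SL}}
\newcommand{\tp}{\tilde{p}}
\newcommand{\arch}{\operatorname{arch}}

\title{The subelliptic heat kernels on $\SL$ and on its universal covering:
a short proof of the integral representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Bonnefont's formulas for the subelliptic heat kernels on
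$\SL$ and $\tSL$. In cylindrical coordinates, the subelliptic diffusion and the
Brownian motion of the hyperbolic space $H^3$ have the same radial process. Given
this process, their axial coordinates at time $t$ are Gaussian, with variances that
add up to $2t$. The formulas then follow from one Gaussian integral.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this note is to give a simple derivation of the heat kernel of the
sublaplacian attached to the fibration $SO(2)\to\SL\to H^2$, and of its lift to the
universal covering $\tSL$. The main result of Bonnefont's paper
\cite[Propositions 3.2 and 3.3]{Bo} expresses these two kernels through the heat kernel
of $H^3$. It is the negatively curved counterpart of the formulas of Gaveau \cite{Ga}
for the Heisenberg group and of Baudoin and Bonnefont \cite{BB} for $\mathbf{SU}(2)$.
It has been used to find small time asymptotics and the subriemannian distance
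\cite{Bo}, and recently to obtain a Selberg trace formula \cite{Ba}.

\medskip

We know of two earlier lines of proof. The first is a verification. Bonnefont shows by
repeated integration by parts that the proposed integral solves the heat equation. He
then checks the initial condition by means of an auxiliary lemma and a shift of
contour. Wang \cite{Wa} extended this method to the anti-de Sitter spaces. The second
is due to Baudoin and Demni \cite{BD}, who expand the kernel in Fourier series along
the fiber. They take each coefficient from the heat kernel of a Maass Laplacian, which
itself comes from the explicit solution of a wave equation, and they conclude with a
hypergeometric identity and Poisson summation.

\medskip

The proof below compares two diffusions instead. The subelliptic diffusion moves along
the fiber with the clock $\int_0^t\tanh^2 r_s\,ds$. The Brownian motion of $H^3$ moves
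along a geodesic axis with the clock $\int_0^t\cosh^{-2}r_s\,ds$. The radial process
$r$ has the same law in both cases, and the sum of the two clocks is $t$. A Gaussian
integral therefore turns one law into the other, and the law of the clocks is never
needed. We do not differentiate any kernel, check any initial condition or use any
special function. The outside ingredients are the heat kernel of $H^3$ and three
textbook results: It\^o's formula, L\'evy's characterization of Brownian motion and the
Yamada--Watanabe theorem.

\medskip

Several parts of the argument are known. The first clock was found by Baudoin and Wang
\cite{BW}, who adapted Yor's approach to the L\'evy area and studied it by Girsanov's
theorem; see also \cite{De,BDW}. The cylindrical form of the Laplacian of $H^3$ is used
in \cite{Bo,Wa}, and the relation between the two clocks reflects the decomposition of
the sublaplacian through the Casimir operator noted there. Identifying two processes
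through a common one-dimensional equation is also the method of Alili, Dufresne and Yor
for Bougerol's identity (see \cite[Section 3]{MY}). What we have not found elsewhere is
the pairing of the two clocks and the resulting derivation of the kernel.

\medskip

The note has two parts. The first fixes the notation and computes the action of the
sublaplacian on two coordinate functions. The second does the same on $H^3$, compares
the diffusions and proves the formulas.

\section{Preliminaries on $\SL$ and on $\tSL$}

We use the normalizations of \cite{Bo}. The matrices
\[
X=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
Y=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
Z=\begin{pmatrix}0&1\\-1&0\end{pmatrix}
\]
anticommute and satisfy $X^2=Y^2=-Z^2=I$, $XY=Z$, $XZ=Y$ and $YZ=-X$. Viewing $X$ and
$Y$ as left-invariant vector fields on either group, we set
\[
L=X^2+Y^2,\qquad \Gamma(f,h)=Xf\,Xh+Yf\,Yh .
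\]
The cylindrical coordinates are defined by
\[
g=\exp(r\cos\theta\,X+r\sin\theta\,Y)\exp(zZ).
\]
The map $g\mapsto(r\cos\theta,r\sin\theta,z)$ is a diffeomorphism from $\tSL$ onto
$\R^3$, and $\SL$ is obtained by reading $z$ modulo $2\pi$. On both groups the
reference measure is the Haar measure
\[
d\mu=\sinh r\cosh r\,dr\,d\theta\,dz .
\]

Let $(g_s)_{s\ge0}$ be the diffusion on $\tSL$ with generator $L$, started at the
identity. Like every left-invariant diffusion, it has infinite lifetime. The heat
kernel $\tp_t$ of $e^{tL}$ issued from the identity is the continuous density of $g_t$
with respect to $\mu$. The heat kernel $p_t$ on $\SL$ is that of the projection of
$g_t$. Conjugation by $\exp(\tau Z)$ rotates the plane spanned by $X$ and $Y$, so it
preserves $L$. It fixes $r$ and $z$ and changes $\theta$ into $\theta-2\tau$. Hence the
law of $g_t$ is invariant under translations of $\theta$.

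\medskip

The function $r$ is not smooth on the axis $r=0$, so we work with the smooth function
\[
u=\ln\cosh r .
\]
Write an element of $\SL$ as $g=a_1I+a_2Z+b_1X+b_2Y$, and put $a=a_1+ia_2$ and
$b=b_1+ib_2$. Multiplying the two exponentials gives $a=e^{iz}\cosh r$ and
$|b|=\sinh r$. Since $a$ is linear in $g$,
\[
Xa=a(gX)=\bar b,\qquad Ya=a(gY)=i\bar b,\qquad La=a(gX^2+gY^2)=2a .
\]
On $\tSL$, the function $\zeta=u+iz$ is a logarithm of $a$. Therefore
\[
\Gamma(\zeta,\zeta)=0,\qquad \Gamma(\zeta,\bar\zeta)=2\tanh^2r,\qquad
L\zeta=\frac{La}{a}-\Gamma(\zeta,\zeta)=2 .
\]
Taking real and imaginary parts, we get
\begin{equation}\label{G}
Lu=2,\quad Lz=0,\quad \Gamma(u,u)=\tanh^2r,\quad \Gamma(u,z)=0,\quad
\Gamma(z,z)=\tanh^2r .
\end{equation}

\section{The subelliptic heat kernels on $\SL$ and $\tSL$}

\subsection{Comparison with the hyperbolic Brownian motion}

Parametrize the hyperboloid model of $H^3$ by
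\[
(\cosh r\cosh y,\ \cosh r\sinh y,\ \sinh r\cos\theta,\ \sinh r\sin\theta).
\]
The metric is $dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,dy^2$. Thus the volume is
$\sinh r\cosh r\,dr\,d\theta\,dy$ and the Laplacian is
\[
\Delta=\partial_r^2+(\coth r+\tanh r)\,\partial_r
+\frac{1}{\sinh^2r}\,\partial_\theta^2+\frac{1}{\cosh^2r}\,\partial_y^2 .
\]
The functions $u=\ln\cosh r$ and $y$ are smooth on all of $H^3$, and
\begin{equation}\label{H}
\Delta u=2,\quad \Delta y=0,\quad |\nabla u|^2=\tanh^2r,\quad
\langle\nabla u,\nabla y\rangle=0,\quad |\nabla y|^2=1-\tanh^2r .
\end{equation}
Only the last entry differs from (\ref{G}).

Let $(x_s)_{s\ge0}$ be the diffusion with generator $\Delta$ started at $(1,0,0,0)$.
It has infinite lifetime. The density of $x_t$ with respect to the volume is the
classical kernel (see \cite{DM})
\begin{equation}\label{k}
k_t(\delta)=\frac{e^{-t}}{(4\pi t)^{3/2}}\,\frac{\delta}{\sinh\delta}\,
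e^{-\frac{\delta^2}{4t}},\qquad \delta=\arch(\cosh r\cosh y),
\end{equation}
where $\delta$ is the distance to the starting point.

We shall use the Yamada--Watanabe theorem in the following form
\cite[Proposition 5.2.13 and Corollary 5.3.23]{KS}. If $\sigma:\R\to\R$ is bounded and
$\frac12$-H\"older, there is a measurable map $F$ on path space such that every
solution of $dU_s=2\,ds+\sigma(U_s)\,dW_s$, $U_0=0$, with $W$ a Brownian motion,
satisfies $U=F(W)$ almost surely.

From now on $t>0$ is fixed, and $\gamma_\alpha(v)=(4\pi\alpha)^{-1/2}e^{-v^2/4\alpha}$
denotes the centered Gaussian density of variance $2\alpha$.

\begin{lemma}\label{clocks}
There are random variables $R\ge0$ and $A\in(0,t)$ such that, for every bounded Borel
function $f$,
\begin{align}
\E f\big(r(g_t),z(g_t)\big)&=\E\int_\R f(R,z)\,\gamma_{A}(z)\,dz,\label{lawG}\\
\E f\big(r(x_t),y(x_t)\big)&=\E\int_\R f(R,y)\,\gamma_{t-A}(y)\,dy.\label{lawH}
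\end{align}
\end{lemma}

\begin{proof}
We treat the two diffusions together. Let $(r_s,v_s)$ stand for $(r(g_s),z(g_s))$ or
for $(r(x_s),y(x_s))$. Put $c=\tanh^2$ in the first case and $c=1-\tanh^2$ in the
second, and let $u_s=\ln\cosh r_s$. By It\^o's formula and (\ref{G}) or (\ref{H}), the
processes $u_s-2s$ and $v_s$ are orthogonal continuous local martingales starting at
$0$. Their brackets are $2\int_0^s\tanh^2r_\tau\,d\tau$ and
$2\int_0^sc(r_\tau)\,d\tau$. As $\tanh^2r=1-e^{-2u}$, there are independent Brownian
motions $W$ and $B$, possibly on a larger probability space, such that
\[
du_s=2\,ds+\sqrt{2(1-e^{-2|u_s|})}\,dW_s,\qquad dv_s=\sqrt{2c(r_s)}\,dB_s .
\]
Indeed, divide the differential of each martingale by its coefficient when the latter
is nonzero, use an auxiliary independent Brownian motion when it is zero, and apply
L\'evy's characterization.

The first equation is the same in both cases, and its diffusion coefficient is
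$\frac12$-H\"older, being the square root of a Lipschitz function. So $(r_s)$ is the
same function of $W$ in both cases, and it is independent of $B$. In particular, the
law of the pair
\[
R=r_t,\qquad A=\int_0^t\tanh^2r_s\,ds
\]
does not depend on the case. Given $W$, the variable $v_t$ is a Wiener integral. It is
thus a centered Gaussian of variance $2\int_0^tc(r_s)\,ds$, which is $2A$ in the first
case and $2(t-A)$ in the second.

Clearly $A<t$. On the event $A=0$, both $u$ and its martingale part vanish on $[0,t]$,
which would give $0=2t$. Hence $A>0$ almost surely.
\end{proof}

\subsection{Integral representation of the kernels}

\begin{proposition}\label{main}
For $t>0$, $r\ge0$ and $z\in\R$, the heat kernel on $\tSL$ is
\begin{align*}
\tp_t(r,z)&=\frac{1}{\sqrt{4\pi t}}\int_{-\infty}^{+\infty}e^{\frac{(y-iz)^2}{4t}}\,
k_t\big(\arch(\cosh r\cosh y)\big)\,dy\\
&=\frac{e^{-t}}{(4\pi t)^2}\int_{-\infty}^{+\infty}
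e^{-\frac{\arch^2(\cosh r\cosh y)-(y-iz)^2}{4t}}\,
\frac{\arch(\cosh r\cosh y)}{\sqrt{\cosh^2r\cosh^2y-1}}\,dy .
\end{align*}
\end{proposition}

\begin{proof}
Set $K(y,z)=(4\pi t)^{-1/2}e^{(y-iz)^2/4t}$. By (\ref{k}), both expressions are equal
to $q(r,z)=\int_\R K(y,z)k_t(\delta)\,dy$. Since $\delta\ge|y|$ and $k_t$ is
decreasing,
\begin{equation}\label{bound}
|K(y,z)|\,k_t(\delta)\le\frac{e^{-t}}{(4\pi t)^2}\,e^{-\frac{z^2}{4t}}\,
\frac{y}{\sinh y}.
\end{equation}
So $q$ is well defined, continuous and bounded.

The kernel $K$ exchanges the two Gaussian densities of Lemma \ref{clocks}. To see
this, let $0<\alpha<t$ and $\beta=t(t-\alpha)/\alpha$. Expanding the square gives
\[
K(y,z)\,\gamma_{t-\alpha}(y)=\sqrt{t/\alpha}\;\gamma_t(z)\,e^{-\frac{iyz}{2t}}\,
\gamma_\beta(y).
\]
The Fourier transform of $\gamma_\beta$ at $\lambda$ is $e^{-\beta\lambda^2}$, so
\begin{equation}\label{gauss}
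\int_\R K(y,z)\,\gamma_{t-\alpha}(y)\,dy
=\sqrt{t/\alpha}\;\gamma_t(z)\,e^{-\frac{\beta z^2}{4t^2}}=\gamma_\alpha(z).
\end{equation}

Now fix $z\in\R$ and a continuous function $\varphi$ with compact support in
$[0,\infty)$. Applying (\ref{gauss}), (\ref{lawH}) and (\ref{k}) in turn, we obtain
\begin{align*}
\E\big[\varphi(R)\,\gamma_A(z)\big]
&=\E\int_\R\varphi(R)\,K(y,z)\,\gamma_{t-A}(y)\,dy\\
&=\E\big[\varphi(r(x_t))\,K(y(x_t),z)\big]\\
&=2\pi\int_0^\infty\varphi(r)\,q(r,z)\sinh r\cosh r\,dr .
\end{align*}
The identity (\ref{lawH}) is an equality of laws, and it applies here because
$\varphi(r(x_t))K(y(x_t),z)$ is integrable by (\ref{bound}).

Finally, integrate both ends against a continuous, compactly supported function of
$z$. By (\ref{lawG}), the pair $(r(g_t),z(g_t))$ has the law
$2\pi q(r,z)\sinh r\cosh r\,dr\,dz$. The law of $g_t$ is invariant under translations
of $\theta$, so it is $q\,d\mu$.
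\end{proof}

It remains to pass to the quotient.

\begin{proposition}
For $t>0$, $r\ge0$ and $z\in[-\pi,\pi]$, the heat kernel on $\SL$ is
\begin{align*}
p_t(r,z)&=\sum_{k\in\Z}\tp_t(r,z+2k\pi)\\
&=\frac{e^{-t}}{(4\pi t)^2}\sum_{k\in\Z}\int_{-\infty}^{+\infty}
e^{-\frac{\arch^2(\cosh r\cosh y)-(y-iz-2ik\pi)^2}{4t}}\,
\frac{\arch(\cosh r\cosh y)}{\sqrt{\cosh^2r\cosh^2y-1}}\,dy .
\end{align*}
\end{proposition}

\begin{proof}
Projecting $g_t$ to $\SL$ reduces $z$ modulo $2\pi$, so the series is a density of the
projection. It converges uniformly by (\ref{bound}), and is therefore continuous.
\end{proof}

\begin{remark}
Lemma \ref{clocks} also gives, for $\lambda\in\R$ and $\varphi$ bounded and Borel,
\[
\E\big[\varphi(r(g_t))\,e^{i\lambda z(g_t)}\big]
=\E\big[\varphi(R)\,e^{-\lambda^2A}\big]
=e^{-\lambda^2t}\,\E\big[\varphi(r(x_t))\,e^{\lambda y(x_t)}\big].
\]
For integer $\lambda$, this is the expression of the Fourier coefficients that
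\cite{BD} draws from the Maass heat kernel. That ingredient is thus a by-product of
the present argument.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba} F. Baudoin, Sub-Riemannian Selberg trace formulae for compact quotients
of $SL(2,\R)$ and determinants of sub-Laplacians, arXiv:2606.11813 (2026).

\bibitem{BB} F. Baudoin and M. Bonnefont, The subelliptic heat kernel on $SU(2)$:
representations, asymptotics and gradient bounds, \emph{Math. Z.} 263 (2009),
647--672.

\bibitem{BD} F. Baudoin and N. Demni, Integral representation of the sub-elliptic heat
kernel on the complex anti-de Sitter fibration, arXiv:1802.04199 (2018).

\bibitem{BDW} F. Baudoin, N. Demni and J. Wang, \emph{Stochastic areas, horizontal
Brownian motions, and hypoelliptic heat kernels}, EMS Press; arXiv:2212.07483.

\bibitem{BW} F. Baudoin and J. Wang, Stochastic areas, winding numbers and Hopf
fibrations, arXiv:1602.06470 (2016).

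\bibitem{Bo} M. Bonnefont, The subelliptic heat kernels on $\SL$ and on its universal
covering $\tSL$: integral representations and some functional inequalities,
\emph{Potential Anal.} 36 (2012), 275--300; arXiv:0906.1977.

\bibitem{DM} E. B. Davies and N. Mandouvalos, Heat kernel bounds on hyperbolic space
and Kleinian groups, \emph{Proc. London Math. Soc.} (3) 57 (1988), 182--208.

\bibitem{De} N. Demni, Generalized stochastic areas and windings arising from anti-de
Sitter and Hopf fibrations, arXiv:1904.06510 (2019).

\bibitem{Ga} B. Gaveau, Principe de moindre action, propagation de la chaleur et
estim\'ees sous-elliptiques sur certains groupes nilpotents, \emph{Acta Math.} 139
(1977), 95--153.

\bibitem{KS} I. Karatzas and S. E. Shreve, \emph{Brownian motion and stochastic
calculus}, second edition, Springer, 1991.

\bibitem{MY} H. Matsumoto and M. Yor, Exponential functionals of Brownian motion, I:
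Probability laws at fixed time, arXiv:math/0511517 (2005).

\bibitem{Wa} J. Wang, The subelliptic heat kernel on the anti-de Sitter space,
\emph{Potential Anal.} 45 (2016), 635--653; arXiv:1204.3642.

\end{thebibliography}

\end{document}
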